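\documentclass[11pt,a4paper]{article}

\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{xspace}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\ppa}{\textup{\textsf{PPA}}\xspace}
\newcommand{\ppad}{\textup{\textsf{PPAD}}\xspace}
\newcommand{\ch}{\textup{\textsc{Consensus-Halving}}\xspace}
\newcommand{\neck}{\textup{\textsc{Necklace-Splitting}}\xspace}
\newcommand{\straight}{\textup{\textsc{Straight-Pizza-Sharing}}\xspace}
\newcommand{\squarep}{\textup{\textsc{Square-Pizza-Sharing}}\xspace}
\newcommand{\pure}{\textup{\textsc{Pure-Circuit}}\xspace}
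\newcommand{\tL}{\mathsf{L}}
\newcommand{\tR}{\mathsf{R}}
\newcommand{\tQ}{\mathsf{Q}}
\newcommand{\runin}[1]{\par\medskip\noindent\textbf{#1}}

\title{Pizza Sharing is PPA-hard up to One Third}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that finding an $\eps$-approximate solution of the straight-cut or the square-cut pizza sharing problem is \ppa-hard for every constant $\eps<1/3$. The best previous bound was $\eps<1/5$. Our result holds when $n^{1-\delta}$ additional lines or turns are allowed, and when every mass is a constant number of points or of disjoint congruent squares; hardness for constantly many pieces was open. The same threshold follows for consensus halving and necklace splitting. Assuming the PCP-for-\ppad conjecture, we also show that for every $\eps<1/3$ both pizza sharing problems stay \ppad-hard with a linear number of additional lines or turns.
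\end{abstract}

\section{Introduction}

A \emph{mass partition problem} specifies some measures in Euclidean space and a family of admissible cuts, and asks for a cut that divides every measure fairly \cite{RS22}. This paper concerns two planar problems of this kind, known as \emph{pizza sharing} problems. We ask how much error can be allowed before they stop being hard.

In the \emph{straight-cut} problem there are $2n$ masses. We may draw $n$ lines, the cells of the arrangement are coloured like a chessboard, and each colour should receive half of every mass. Solutions exist for $n=2$ by \cite{BPS19}, and for all $n$ by \cite{HK20}. In the \emph{square-cut} problem there are $n$ masses, and the cut is one path made of horizontal and vertical segments. Here $n-1$ turns are always enough \cite{KRS16}. In an $\eps$-approximate solution of either problem, the two shares of a mass may differ by an $\eps$ fraction of that mass.

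\runin{Computational complexity of fair division problems.}
The existence theorems above rest on parity arguments, and the matching complexity class is \ppa \cite{Pap94}. Filos-Ratsikas and Goldberg \cite{FG18,FG19} showed that consensus halving, necklace splitting and discrete ham sandwich are complete for this class. Deligkas, Fearnley and Melissourgos \cite{DFM22} proved the same for both pizza sharing problems, and Schnider \cite{Sch21} did so for exact straight cuts of point sets.

Deligkas, Fearnley, Hollender and Melissourgos \cite{DFHM25} then showed that consensus halving is \ppa-hard for every $\eps<1/5$. This gives the main theorem of the full version of \cite{DFM22}: both pizza sharing problems are \ppa-hard for $\eps<1/5$, even with $n^{1-\delta}$ additional lines or turns, when each mass consists of polynomially many rectangles. To our knowledge $1/5$ is still the best threshold for all of these problems. The concluding section of \cite{DFM22} asks how large $\eps$ can be made, and what happens when each mass consists of a constant number of non-overlapping rectangles.

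\runin{Our contribution.}
We raise the threshold from $1/5$ to $1/3$ for both problems, for mass distributions and for point sets (Theorems~\ref{thm:straight} and~\ref{thm:square}). In our instances every mass is uniform on $O(1/(\frac13-\eps))$ congruent squares, and no two squares overlap. This answers the second question. The improvement is made in one dimension, so it also applies to consensus halving and necklace splitting (Corollary~\ref{cor:oned}).

We then consider the number of cuts. Under the PCP-for-\ppad conjecture, for every $\eps<1/3$ the problems are \ppad-hard even if the number of lines or turns may be increased by a small constant fraction (Theorem~\ref{thm:linear}). Table~\ref{tab:results} compares these results with the earlier ones.

\begin{table}[ht]
\centering
\begin{tabular}{lccccl}
\toprule
Hardness & $\eps$ & Lines & Turns & Pieces & Reference\\
\midrule
\ppa & $<1/5$ & $n+n^{1-\delta}$ & $n-1+n^{1-\delta}$ & $\mathrm{poly}(n)$ & \cite{DFM22,DFHM25}\\
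\ppa & $<1/3$ & $n+n^{1-\delta}$ & $n-1+n^{1-\delta}$ & $O(1)$ & Theorems \ref{thm:straight}, \ref{thm:square}\\
\ppad$^{*}$ & $<1/3$ & $n+\delta n$ & $n-1+\delta n$ & $O(1)$ & Theorem \ref{thm:linear}\\
\bottomrule
\end{tabular}
\caption{``Lines'' refers to the straight-cut problem with $2n$ masses, ``turns'' to the square-cut problem with $n$ masses, and ``pieces'' to the number of rectangles or points per mass. In the first two rows $\delta\in(0,1]$ is any constant. The starred row assumes PCP-for-\ppad and holds for some $\delta=\delta(\eps)>0$.}
\label{tab:results}
\end{table}

The main technical contribution is a new logic gate. Reductions to consensus halving simulate a Boolean circuit, and they rely on every gate using up as many cuts as it has agents. A rough calculation shows why a gate with one agent stops at $1/5$. The agent needs weight more than $(1+\eps)/2$ on its output to be sure of using a cut there, and weight more than $\eps$ on each of two inputs to notice them. Our gate has $O(1/(\frac13-\eps))$ agents. All but one of them form a nested chain that carries two bits inwards. The last agent reads both bits along the chain with weight $2/3$, and has weight only $1/3$ at the centre. If its cut is withheld, then a parity changes, and the chain falls into periodic patterns that contribute almost nothing to the reading. The weight $1/3$ at the centre is then left unbalanced. We also show that $1/3$ is the exact limit for gates that always use as many cuts as they have agents (Proposition~\ref{prop:limit}).

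The rest of the proof adapts known ideas. Simulating several copies of a circuit by agents and comparing their outputs goes back to \cite{FG18,FG19,FHSZ20,DFHM25}, and gates with three blocks appear in \cite{DFHM25}. Additional cuts are absorbed by disjoint copies, as in \cite{FHSZ20}. The placement of a one-dimensional instance along a parabola is from \cite{DFM22,Sch21}. We give a lossless analysis of that placement, which is what keeps the number of pieces constant.

\runin{Further related work.}
Alon and Graur \cite{AG21} solve $\eps$-approximate consensus halving in polynomial time with $O(n\log(1/\eps))$ cuts. Advani and Asudeh \cite{AA26} study straight cuts in the plane with two colours and many agents. Tight approximation thresholds are known for some \ppad problems \cite{DFHM24,KM26}. The PCP-for-\ppad conjecture is due to Babichenko, Papadimitriou and Rubinstein \cite{BPR16}. A proof has been announced \cite{Ope26}; we have not verified it, and we keep the statement as a hypothesis. Only Theorem~\ref{thm:linear} depends on it.

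\section{Preliminaries}

\runin{Masses and cuts.}
A \emph{mass} is a probability measure on $[0,1]^2$. We only need the uniform measure on a union of rectangles, and the uniform measure on a finite point set.

Lines with equations $\varphi_1=0,\dots,\varphi_k=0$ define the regions $R^+$ and $R^-$ on which the product $\varphi_1\cdots\varphi_k$ is positive and negative, respectively.

A \emph{square-cut-path} is a non-crossing path of horizontal and vertical segments that does not end in the interior of $[0,1]^2$. A horizontal segment may wrap around from one side of the square to the other. A path with $k$ turns has at most $k+1$ segments, each of which runs once along part of an axis-parallel line. The rest of the square is divided into $R^+$ and $R^-$ so that the label changes exactly when the path is crossed. For both kinds of cut, points on the cut belong to neither region.

\runin{Pizza sharing.}
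A cut \emph{$\eps$-bisects} a mass $\mu$ if $|\mu(R^+)-\mu(R^-)|\le\eps$.

\begin{definition}
In $\eps$-\straight we are given $2n$ masses, and must find at most $n$ lines that $\eps$-bisect all of them. In $\eps$-\squarep we are given $n$ masses, and must find a square-cut-path with at most $n-1$ turns that $\eps$-bisects all of them.
\end{definition}

For point sets, \cite{DFM22} also accepts as a solution three collinear points (straight cuts) or two points with a common coordinate (square cuts). Our point sets contain neither. For constant $\eps>0$, both problems lie in \ppa for point sets and for unions of squares of inverse polynomial side length \cite{DFM22,Sch21}. Our \ppa-hardness results are therefore completeness results.

\runin{Necklace splitting.}
An instance of \neck is a row of beads of $n$ colours, with an even number of beads of each colour. The task is to label the beads with $+1$ and $-1$ so that the label changes at most $n$ times along the row, and exactly half of the beads of each colour get each label.

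\begin{theorem}[\cite{FG19}]\label{thm:fg}
\neck is \ppa-complete.
\end{theorem}

\runin{Consensus halving.}
A \emph{labelling} is a function $s:\mathbb{R}\to\{+1,-1\}$ that changes value at finitely many points, called \emph{cuts}. In $\eps$-\ch we are given $m$ piecewise constant probability densities $f_i$, and seek a labelling with at most $m$ cuts such that $|\int f_i s|\le\eps$ for all $i$. The Hobby--Rice theorem \cite{HR65} says that for any $m$ integrable functions on an interval, some labelling with at most $m$ cuts makes all $m$ integrals zero. It is convenient to allow negative densities temporarily.

\begin{definition}
A \emph{block instance} consists of a set of agents and finitely many pairwise disjoint closed intervals, called \emph{blocks}. Each block $B$ is owned by one agent and has a rational weight $w(B)\neq0$. The absolute weights of the blocks of each agent sum to $1$. The instance is \emph{positive} if all weights are positive.

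Write $s(B)\in[-1,1]$ for the average of a labelling $s$ over $B$. The \emph{discrepancy} of an agent is $\sum_B w(B)s(B)$, summed over its blocks. The agent is \emph{satisfied} if its discrepancy lies in $[-\eps,\eps]$. An \emph{$\eps$-solution} is a labelling that satisfies every agent.
\end{definition}

Only the order and the weights of the blocks matter. An interval is \emph{pure} if it contains no cut. The \emph{signed label} of a point of a block $B$ is its label multiplied by the sign of $w(B)$. We assume that no cut is an endpoint of a block or of another interval named in a construction. Such a cut can be moved slightly, into a gap between blocks, without changing any $s(B)$.

\section{Hardness results}

We first build gates out of agents and use them to prove hardness for block instances. We then move these instances to the plane. Until Section~\ref{sec:limit}, fix $\eps\in[0,1/3)$ and let $N$ be the smallest positive even integer with
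\begin{equation}\label{eq:N}
\frac13-\frac4N>\eps .
\end{equation}
Thus $N=O(1/(\frac13-\eps))$. All weights below are multiples of $1/(3N)$.

\subsection{Gates for every \texorpdfstring{$\eps<1/3$}{epsilon < 1/3}}

A \emph{module} is an interval together with a set of agents. The blocks of these agents lie in the interval, except for some \emph{input blocks}, which will be placed elsewhere. A module may have a \emph{port}, which is a subinterval left free to receive blocks of other agents.

The \emph{surplus} of a module is the number of cuts in its interval minus the number of its agents. The module is \emph{tight} if its surplus is nonnegative in every labelling that satisfies its agents. Placing tight modules side by side gives a tight module. If the latter has surplus zero, then so does each part, and there are no cuts between the parts. The simplest tight module is the \emph{anchor}: one agent with one block of weight $1$.

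A \emph{triple} is an agent with three blocks, each of weight $\pm1/3$.

\begin{claim}\label{clm:triple}
If a triple is satisfied, then at least one of its blocks is not pure, and any two of its pure blocks have opposite signed labels.
\end{claim}

\begin{proof}
Otherwise its discrepancy has absolute value at least $1/3$.
\end{proof}

\runin{The copy gate.}
This module has one agent. The agent owns two blocks $L$ and $R$ of weight $1/3$, with the port between them, and input blocks of total absolute weight $1/3$. The \emph{input value} is $x=-3\sum_B w(B)s(B)\in[-1,1]$, summed over the input blocks. So a single input block of weight $-1/3$ reads a label, and one of weight $1/3$ reads its negation.

\begin{lemma}\label{lem:copy}
The copy gate is tight. If its agent is satisfied, its surplus is zero and $|x|>3\eps$, then its port is pure and has label $\operatorname{sign}(x)$.
\end{lemma}

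\begin{proof}
The discrepancy is $(s(L)+s(R)-x)/3$. Without a cut it has absolute value at least $1/3$. Suppose that there is one cut and, by symmetry, that $x>3\eps$. Then $s(L)+s(R)>0$. If a point of the port had label $-1$, then all of $L$ or all of $R$ would have label $-1$, a contradiction.
\end{proof}

\runin{The chain gate.}
Let $K=2N+2$ and $E=\{2,4,\dots,K-2\}$, so that $|E|=N$. The gate has $K+1$ agents: $K$ triples, called \emph{levels} $1,\dots,K$, and a \emph{comparator}. From left to right it consists of
\[
G_1,\;G_2,\;\dots,\;G_K,\;P,\;C,\;R_K,\;R_{K-1},\;\dots,\;R_1,
\qquad\text{where}\quad G_j=(Q_{j+1},\,A_j,\,L_j,\,A'_j).
\]
Here $P$ is the port and the other symbols are blocks. The block $Q_{j+1}$ is present only for $j\le K-2$, and $A_j,A'_j$ are present only for $j\in E$. For illustration, with $K=6$ the order would be
\[
Q_2\,L_1\;\;\;Q_3\,A_2\,L_2\,A'_2\;\;\;Q_4\,L_3\;\;\;Q_5\,A_4\,L_4\,A'_4\;\;\;L_5\;\;\;L_6\;\;\;P\;C\;\;\;R_6\,R_5\,R_4\,R_3\,R_2\,R_1 .
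\]
The blocks are owned as follows.
\begin{itemize}
\item Level $j$ owns $L_j$, of weight $1/3$, and $R_j$, of weight $(-1)^{K-j+1}/3$. For $2\le j\le K-1$ its third block is $Q_j$, of weight $1/3$.
\item The third blocks of levels $1$ and $K$ are the two input blocks, of weight $\pm1/3$. Their input values, defined as for the copy gate, are called $y$ and $x$, respectively.
\item The comparator owns $C$, of weight $1/3$. For $j\in E$ it also owns $A_j$ and $A'_j$, of weights $\theta_j/(3N)$ and $-\theta_j/(3N)$, where $\theta_j=(-1)^{(K-j)/2}$.
\end{itemize}
The discrepancy of the comparator is
\begin{equation}\label{eq:D}
D=\frac{s(C)}3+\frac{2}{3N}\sum_{j\in E}T_j,
\qquad\text{where}\quad T_j=\theta_j\,\frac{s(A_j)-s(A'_j)}2\in[-1,1].
\end{equation}

Let $\sigma$ be the label at the left end of the module. The intended behaviour is the following. The levels pass $\sigma$ and $y$ inwards in alternate layers, so that every $T_j$ equals $(\sigma+y)/2$. If $y\ne\sigma$, then the comparator needs its cut in $C$, and level $K$ writes $x$ on the port. If $y=\sigma$, then the sum in \eqref{eq:D} is too large for $C$ to cancel. The cut of the comparator must move into the chain, where it switches off the terms further inside, and $P$ and $C$ get the label $-\sigma$.

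For the analysis, fix any labelling that satisfies all $K+1$ agents. Let $I_j$ be the open interval between $L_j$ and $R_j$. These intervals are nested, and the \emph{depth} of a point is the number of them that contain it. Thus $Q_j$ has depth $j-2$; the blocks $A_j,L_j,R_j$ have depth $j-1$; $A'_j$ has depth $j$; and $P$ and $C$ have depth $K$.

For $2\le j\le K-1$, choose one cut in $L_j$, $R_j$ or $Q_j$ and \emph{assign} it to level $j$. Claim~\ref{clm:triple} shows that there is one. For $j\in\{1,K\}$, assign to level $j$ a cut in $L_j$ or $R_j$ if there is one, and otherwise call the level \emph{idle}. A level has \emph{type} $\tL$, $\tR$ or $\tQ$ according to the block that contains its assigned cut. Let $\ell_j,q_j\in\{0,1\}$ indicate that level $j$ has type $\tL$ or $\tQ$, respectively. Note that $q_K=0$. The unassigned cuts in the module are called \emph{spare}. Hence
\begin{equation}\label{eq:count}
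\#\text{cuts in the module}=K-\#\text{idle levels}+\#\text{spare cuts}.
\end{equation}

Define $v_j\in\{0,1\}$ by $v_j\equiv K-j+1+\#\{\text{cuts in }I_j\}\pmod 2$. By the choice of $w(R_j)$, we have $v_j=0$ if and only if the right end of $L_j$ and the left end of $R_j$ have the same signed label. Let $\iota=1$ if level $K$ is idle and $\iota=0$ otherwise. For $j\le K-1$, the assigned cuts in $I_j$ are those of levels $j+1,\dots,K$, except that the cut of level $j+1$ is outside $I_j$ when its type is $\tQ$. Therefore, modulo $2$,
\begin{equation}\label{eq:v}
v_j\equiv e_j+q_{j+1},
\qquad\text{where}\quad e_j\equiv 1+\iota+\#\{\text{spare cuts of depth}\ge j\},\quad e_j\in\{0,1\}.
\end{equation}

\begin{claim}\label{clm:ends}
Let $j\in\{1,K\}$.
\begin{enumerate}
\item[(a)] If level $j$ is idle, then $v_j=1$ and its input block is not pure.
\item[(b)] If its input block is pure, $v_j=0$, and no spare cut has depth $j-1$, then the label at the right end of $L_j$ equals the input value of level $j$.
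\end{enumerate}
\end{claim}

\begin{proof}
Part (a) is Claim~\ref{clm:triple}. In part (b), one of $L_j,R_j$ is pure. By Claim~\ref{clm:triple} its signed label is opposite to that of the input block, so it equals the input value. Since $v_j=0$, this is the label at the right end of $L_j$.
\end{proof}

Call a level $j\in\{2,\dots,K-1\}$ \emph{clean} if no spare cut has depth $j-2$, $j-1$ or $j$.

\begin{claim}\label{clm:rules}
Let $j$ be clean. If it has type $\tL$, then $\ell_{j-1}=e_j$. If it has type $\tR$, then $\ell_{j-1}\neq q_{j+1}$. If it has type $\tQ$, then $q_{j+1}\ne e_j$.
\end{claim}

\begin{proof}
The assigned cut is the only cut in $Q_j\cup L_j\cup R_j$. So the other two blocks are pure and have opposite signed labels. No spare cut lies between $Q_j$ and $L_j$, so the number of cuts there is $u=\ell_{j-1}+q_{j+1}$. For type $\tR$, the number $u$ must be odd. For type $\tQ$ we must have $v_j=1$. For type $\tL$, the signed labels of $Q_j$ and $R_j$ differ by the factor $(-1)^{u+1+v_j}$, so $u\equiv v_j\pmod 2$. Now apply \eqref{eq:v}.
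\end{proof}

A \emph{stretch} is a maximal set of consecutive clean levels. The value $e_j$ is constant on a stretch, and we call the stretch \emph{even} if it is $0$ and \emph{odd} if it is $1$. A spare cut of depth $h$ prevents only the levels $h,h+1,h+2$ from being clean, and at most two of these are in $E$.

\begin{claim}\label{clm:stretch}
Let $J$ be a stretch.
\begin{enumerate}
\item[(a)] If $J$ is odd, then $\bigl|\sum_{j\in J\cap E}T_j\bigr|\le2$.
\item[(b)] If $J$ is even, then for some $p$ the levels of type $\tQ$ in $J$ are exactly those with $j>p$. If $K-1\in J$, then $p=K-1$. For $j\in J$ with $j<p$ we have $\ell_j=1-\ell_{j-1}$. Moreover, $T_j$ takes a single value on $\{j\in J\cap E:j<p\}$, and $T_j=0$ on $\{j\in J\cap E:j>p\}$.
\end{enumerate}
\end{claim}

\begin{proof}
For $j\in J\cap E$, the blocks $A_j$ and $A'_j$ are pure, and there are exactly $\ell_j$ cuts between them. So
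\begin{equation}\label{eq:T}
T_j=\ell_j\,\theta_j\,s(A_j).
\end{equation}
If also $j+2\in J\cap E$, then the only cuts between $A_j$ and $A_{j+2}$ are assigned cuts in $L_j$, $Q_{j+2}$, $L_{j+1}$ and $Q_{j+3}$. As $\theta_{j+2}=-\theta_j$, we get
\begin{equation}\label{eq:step}
\theta_{j+2}\,s(A_{j+2})=(-1)^{1+\ell_j+\ell_{j+1}+q_{j+2}+q_{j+3}}\;\theta_j\,s(A_j).
\end{equation}

(a) By Claim~\ref{clm:rules}, if $j\in J$ has type $\tL$, then so does $j-1$. So the levels of type $\tL$ form an initial segment of $J$, and $T_j=0$ outside this segment. Suppose that the segment is nonempty and ends at $p$. If $j,j+2\in J\cap E$ are both smaller than $p$, then $j,\dots,j+3$ all have type $\tL$, and \eqref{eq:T} and \eqref{eq:step} give $T_{j+2}=-T_j$. The terms with $j<p$ therefore have a sum of absolute value at most $1$. The term $j=p$, if present, adds at most $1$.

(b) By Claim~\ref{clm:rules}, if $j\in J$ has type $\tQ$, then so does $j+1$. So the levels of type $\tQ$ form a final segment of $J$, and $T_j=0$ on it. Let $p$ be the level just before this segment, or $p=\max J$ if the segment is empty. If $K-1\in J$, then the segment is empty because $q_K=0$.

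For $j\in J$ with $j<p$ we have $q_j=q_{j+1}=0$. Then type $\tL$ requires $\ell_{j-1}=0$ and type $\tR$ requires $\ell_{j-1}=1$, so $\ell_j=1-\ell_{j-1}$. Finally, if $j,j+2\in J\cap E$ are both smaller than $p$, then $\ell_j+\ell_{j+1}=1$, $\ell_{j+2}=\ell_j$ and $q_{j+2}=q_{j+3}=0$. Hence $T_{j+2}=T_j$ by \eqref{eq:T} and \eqref{eq:step}.
\end{proof}

We can now prove the two properties of the gate. The first makes no assumption on the inputs.

\begin{lemma}\label{lem:tight}
The chain gate is tight.
\end{lemma}

\begin{proof}
Suppose that the module contains at most $K$ cuts. By \eqref{eq:count}, there are at most as many spare cuts as idle levels. We use the following observation.
\begin{itemize}
\item[$(*)$] If level $1$ is idle and level $2$ lies in an even stretch $J$, then all levels of $J$ have type $\tQ$. Hence $T_j=0$ on $J\cap E$, and $K-1\notin J$.
\end{itemize}
Indeed, no spare cut has depth $1$, so $e_1=e_2=0$. Claim~\ref{clm:ends}(a) and \eqref{eq:v} then give $q_2=1$, and Claim~\ref{clm:stretch}(b) applies.

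We show that $C$ is pure, with some label $f$, and that $f\sum_{j\in E}T_j\ge-6$. Then $fD\ge\frac13-\frac4N>\eps$ by \eqref{eq:D} and \eqref{eq:N}, which is a contradiction.

\medskip\noindent\emph{Case 1: level $K$ is not idle.}
There is at most one spare cut. If there is none, then $C$ is pure and $\{2,\dots,K-1\}$ is an odd stretch, so $|\sum T_j|\le2$.

If there is one, of depth $h$, then level $1$ is idle. The clean levels form an even stretch $\{2,\dots,h-1\}$ and an odd stretch $\{h+3,\dots,K-1\}$, either of which may be absent. By $(*)$ the first contributes $0$ to the sum, and $h\ne K$. So $C$ is pure. The odd stretch and the levels that are not clean contribute at most $2$ each in absolute value, so $|\sum T_j|\le4$.

\medskip\noindent\emph{Case 2: level $K$ is idle.}
There are at most two spare cuts, and if there are two, then level $1$ is idle as well. Since $v_K=1$, the number of cuts of depth $K$ is even, and all of them are spare. If there were two, then $\{2,\dots,K-1\}$ would be an even stretch, contradicting $(*)$. So there are none, and $C$ is pure, with label $f$.

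Now $e_j$ is the parity of the number $k_j$ of spare cuts of depth at least $j$. For each value of $k_j$ there is at most one stretch.
\begin{itemize}
\item A stretch with $k_j=2$ is even and contains level $2$. By $(*)$ it contributes $0$.
\item A stretch with $k_j=1$ is odd. It contributes at most $2$ in absolute value.
\item A stretch with $k_j=0$ is even and contains level $K-1$. If it meets $E$, then it contains $K-2$, and by Claim~\ref{clm:stretch}(b) all its terms equal $T_{K-2}$. If $\ell_{K-2}=0$, they are $0$. If $\ell_{K-2}=1$, then $\ell_{K-1}=0$ by Claim~\ref{clm:rules}. As level $K$ is idle, the only cut between $A_{K-2}$ and $C$ is then the one in $L_{K-2}$. So $s(A_{K-2})=-f$, and $\theta_{K-2}=-1$ gives $T_{K-2}=f$.
\end{itemize}
At most four levels of $E$ are not clean. Altogether, $f\sum T_j\ge-2-4=-6$.
\end{proof}

\begin{lemma}\label{lem:and}
Suppose that the chain gate has surplus zero and that both input blocks are pure. Then the port is pure. Its label is $-\sigma$ if $y=\sigma$, and $x$ if $y\neq\sigma$.
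\end{lemma}

\begin{proof}
By Claim~\ref{clm:ends}(a) no level is idle. So by \eqref{eq:count} there is exactly one spare cut, of some depth $h$. The clean levels form an even stretch $J=\{2,\dots,h-1\}$ and an odd stretch $\{h+3,\dots,K-1\}$, either of which may be absent. Let $\tau=(\sigma+y)/2$. If $J$ is present, let $p$ be as in Claim~\ref{clm:stretch}(b).

We first show that $T_j=\tau$ for all $j\in J\cap E$ with $j<p$. If there is such a $j$, then $q_2=q_3=0$ and no spare cut has depth at most $2$. Hence $v_1=0$, and by Claim~\ref{clm:ends}(b) the label at the right end of $L_1$ is $y$. The label at its left end is $\sigma$, so $\ell_1=1$ if and only if $y\ne\sigma$. Since $\ell_2=1-\ell_1$, we have $\ell_2=1$ if and only if $y=\sigma$. Also $s(A_2)=y$, and $\theta_2=(-1)^N=1$. By \eqref{eq:T} we get $T_2=\tau$, and the other terms are equal to it.

Suppose that $h<K$. Then $P$ and $C$ are pure and have the same label $f$. We have $\sum_{j\in E}T_j=t\tau+\rho$, where $t\ge0$ and $|\rho|\le5$. Here $\rho$ collects the term $j=p$, at most two terms that are not clean, and the odd stretch. If $f\tau\ge0$, then $fD\ge\frac13-\frac{10}{3N}>\eps$, which is impossible. So $f\tau<0$. This means that $y=\sigma$ and $f=-\sigma$, as required.

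Suppose that $h=K$. Then $p=K-1$, so every $T_j$ equals $\tau$ and $D=(s(C)+2\tau)/3$. As $|D|<1/3$, we must have $\tau=0$, that is $y\neq\sigma$, and the spare cut must lie in $C$. Hence $P$ is pure and has the same label as the right end of $L_K$. Since $v_K=0$, that label is $x$ by Claim~\ref{clm:ends}(b).
\end{proof}

\runin{Circuits.}
We identify $+1$ with true and $-1$ with false. When $\sigma=+1$, the chain gate computes $x\wedge\neg y$. We cannot control $\sigma$, but this does not matter for functions $g$ that are \emph{odd}, meaning that $g(-z)=-g(z)$.

\begin{lemma}\label{lem:circuit}
Given a Boolean circuit for an odd function $g:\{\pm1\}^r\to\{\pm1\}$, we can build in polynomial time a tight module with a port and input blocks $B_1,\dots,B_r$, with the following property. If its agents are satisfied and its surplus is zero, then the port contains at most one cut. If, in addition, all input blocks are pure, then the port is pure and has label $g(s(B_1),\dots,s(B_r))$.
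\end{lemma}

\begin{proof}
Write the circuit with binary conjunctions and negations. Place side by side a copy gate with input block $B_i$ for each variable, a chain gate for each conjunction in topological order, and a final copy gate whose port is the port of the module. Follow every gate by an anchor. For each wire, put an input block of the later gate in the port of the earlier one. Choose the signs of these blocks so as to implement the negations and to compensate for the negated $y$.

The module is tight by Lemmas~\ref{lem:copy} and~\ref{lem:tight}. Suppose that its surplus is zero. Then the final copy gate contains only one cut. Each gate together with its anchor contains $2$ or $K+2$ cuts, which is an even number, and there are no other cuts. So all gates have the same label $\sigma$ at their left ends.

Let the inputs be pure, with labels $z$. If $\sigma=+1$, then induction with Lemmas~\ref{lem:copy} and~\ref{lem:and} shows that the port has label $g(z)$. If $\sigma=-1$, apply this to the labelling $-s$, which satisfies the same agents. It shows that under $s$ the port has label $-g(-z)=g(z)$.
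\end{proof}

\subsection{Hardness of approximate \ch}

\runin{The reduction.}
We start from a \neck instance with $n$ colours. Represent its beads by disjoint intervals, in their given order. For each colour $i$, set aside one bead $b_i$, and let $g_i$ be the majority function of the other beads of that colour. Their number is odd, so $g_i$ is an odd function, and it has a circuit of polynomial size.

To the right of the necklace, place three copies of the module of Lemma~\ref{lem:circuit} for each $g_i$. Put their input blocks inside the corresponding beads, so that every bead other than the $b_i$ holds three disjoint blocks. Finally, for each colour add a triple, its \emph{checker}, with one block of weight $1/3$ in the port of each of the three modules. Let $m$ be the total number of agents.

\begin{lemma}\label{lem:necklace}
From an $\eps$-solution of this block instance with at most $m$ cuts, we can compute a solution of the \neck instance in polynomial time.
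\end{lemma}

\begin{proof}
Only the $n$ checkers belong to no module. So the number of cuts outside the modules, plus the sum of all surpluses, is at most $n$. Let $z_i\ge0$ be the number of cuts in beads of colour $i$, plus the surpluses of the three modules of that colour. Then $\sum_i z_i\le n$.

Call a module \emph{good} if it has surplus zero and pure input blocks. By Lemma~\ref{lem:circuit} and Claim~\ref{clm:triple} for the checker, two good modules of colour $i$ must compute different values of $g_i$.

If no bead of colour $i$ contains a cut, then its three modules have the same pure inputs. At most one of them can be good, so $z_i\ge2$. Otherwise $z_i\ge1$. It follows that $z_i=1$ for every $i$, and that this unit is a cut in a bead $c_i$ of colour $i$. All surpluses are zero, and these $n$ cuts are the only cuts in the necklace.

The cut in $c_i$ lies in at most one input block, so two modules of colour $i$ are good. They compute different values, although their inputs can differ only at $c_i$. Hence $c_i\ne b_i$, and the beads of colour $i$ other than $b_i$ and $c_i$ are evenly split. Move the cut to the end of $c_i$ that gives $c_i$ the label opposite to that of $b_i$. This changes the label of no other bead. Doing so for every colour splits the necklace with $n$ cuts.
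\end{proof}

Next we remove the negative weights.

\begin{lemma}\label{lem:signs}
A block instance with $m$ agents and $M$ blocks can be turned into a positive one with an even number $m'\le m+M$ of agents, by adding anchors and taking absolute values of weights. For every $k\ge0$, an $\eps$-solution of the new instance with at most $m'+k$ cuts yields in polynomial time an $\eps$-solution of the old one with at most $m+k$ cuts.
\end{lemma}

\begin{proof}
Insert an anchor between every two consecutive blocks whose weights have opposite signs. If the number of agents is then odd, add one more anchor at the far right. In an $\eps$-solution, each new anchor contains a cut. Delete one cut from each of them, where deleting a cut flips all labels to its right. This removes $m'-m$ cuts. Up to one global sign, it multiplies $s(B)$ by the sign of the original weight of $B$, for every original block $B$. So the absolute discrepancies of the original agents in the two instances agree.
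\end{proof}

\begin{theorem}\label{thm:blocks}
For all constants $\eps<1/3$ and $\delta\in(0,1]$, it is \ppa-hard to find an $\eps$-solution with at most $m+2m^{1-\delta}$ cuts of a positive block instance with $m$ agents. This holds even if $m$ is even and all weights are multiples of $1/(3N)$.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:fg} and Lemmas~\ref{lem:necklace} and~\ref{lem:signs} give hardness for such instances with $m_0$ agents and $m_0$ cuts. Place $r=\lceil(2m_0)^{1/\delta}\rceil+1$ copies of the instance side by side, so that $m=rm_0$. Since $r^\delta>2m_0$, we have $2m^{1-\delta}<r$. Hence some copy contains at most $m_0$ cuts.
\end{proof}

If the length of each block is made proportional to its weight, then these are \ch instances with uniform valuations. Alternatively, replace each block $B$ by $3Nw(B)$ beads in the colour of its owner.

\begin{corollary}\label{cor:oned}
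For every constant $\eps<1/3$, the problem $\eps$-\ch is \ppa-hard, even when every valuation is uniform on a constant number of intervals and the supports are disjoint. It is also \ppa-hard to split a necklace with $3N$ beads of each of $m$ colours, using $m$ cuts, so that the two shares of every colour differ by at most $3N\eps$ beads. Both statements hold with $m^{1-\delta}$ additional cuts, where $m$ is the number of agents or colours.
\end{corollary}

\subsection{Hardness of approximate \straight}\label{sec:straight}

\runin{The reduction.}
Consider a positive block instance with blocks $B_1,\dots,B_M$, from left to right, whose weights are multiples of $1/(3N)$. Let $d=1/(M+1)$ and $\eta=d^2/10$. For each block define a \emph{box}
\[
S_t=[td,\;td+\eta]\times[t^2d^2,\;t^2d^2+\eta].
\]
The boxes lie in the interior of $[0,1]^2$. Their projections on either axis are disjoint and appear in the order of $t$.

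Along the diagonal of $S_t$, place $3Nw(B_t)$ disjoint axis-aligned squares of side $\eta/(6N)$, and give them to the owner of $B_t$. The mass of an agent is the uniform measure on its $3N$ squares. For the point set version, use instead the points $(a,a^2)\in S_t$ with $a=td+i\eta/(6N)$, for $1\le i\le 3Nw(B_t)$. These lie on a parabola, so no three are collinear and no two share a coordinate.

Given regions $R^+$ and $R^-$, let $\nu_t\in[-1,1]$ be the fraction of the mass in $S_t$ that lies in $R^+$, minus the fraction that lies in $R^-$. For the mass $\mu$ of any agent, $\mu(R^+)-\mu(R^-)=\sum w(B_t)\nu_t$, summed over the blocks of that agent. It therefore suffices to find a labelling with few cuts and with $s(B_t)=\nu_t$ for all $t$. We will use the following simple fact.

\begin{claim}\label{clm:adjust}
Fix the labels just to the left and just to the right of a block $B$. Any value of $s(B)$ in $[-1,1]$ can be obtained with one cut in $B$ if these labels differ, and with at most two cuts if they agree.
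\end{claim}

\begin{proof}
In the first case, slide the cut across $B$. In the second, flip a subinterval of $B$ of suitable length.
\end{proof}

\begin{claim}\label{clm:convex}
For any choice of points $p_t\in S_t$, the slopes of the segments $p_tp_{t+1}$ are strictly increasing in $t$.
\end{claim}

\begin{proof}
For the lower left corners of the boxes, the slope is $(2t+1)d<2$. The coordinate differences $\Delta x,\Delta y$ of $p_t$ and $p_{t+1}$ are within $\eta$ of those of the corners. So $|\Delta y-(2t+1)d\,\Delta x|\le3\eta$ and $\Delta x\ge d/2$. The slope is thus within $6\eta/d<d$ of $(2t+1)d$.
\end{proof}

\begin{lemma}\label{lem:lines}
Given $k$ lines, we can compute in polynomial time a labelling with at most $2k$ cuts such that $s(B_t)=\nu_t$ for all $t$.
\end{lemma}

\begin{proof}
Consider one line $\varphi=0$. Up to a global sign, we may assume that the coefficient of $y$ in $\varphi$ is positive, or that it is zero and the coefficient of $x$ is positive. Choose points $p_t\in S_t$, taking $p_t$ on the line whenever the line meets $S_t$. As a function of the abscissa of $p_t$, the value $\varphi(p_t)$ is strictly convex by Claim~\ref{clm:convex}, or else strictly increasing. In both cases, $\varphi(p_b)<\max\{\varphi(p_a),\varphi(p_c)\}$ whenever $a<b<c$.

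Hence the indices with $\varphi(p_t)\le0$ are consecutive, and only the first and the last of them can have $\varphi(p_t)=0$. So there is a labelling with at most two cuts that has a cut inside $B_t$ whenever the line meets $S_t$, and that otherwise gives all of $B_t$ the sign of $\varphi$ on $S_t$.

Choose such a labelling for each line, with all cuts at distinct positions, and multiply them. The product has at most $2k$ cuts. Up to a global sign, it satisfies $s(B_t)=\nu_t$ for every box that meets no line. Every other block contains a cut, and contains at least two if the labels on its two sides agree. By Claim~\ref{clm:adjust}, we can set its value to $\nu_t$ without increasing the number of cuts. The numbers $\nu_t$ can be computed from the arrangement in polynomial time.
\end{proof}

Take an instance from Theorem~\ref{thm:blocks} with $m=2n$ agents. A solution with $n+n^{1-\delta}$ lines gives an $\eps$-solution with at most $m+2m^{1-\delta}$ cuts. This proves our first main theorem.

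\begin{theorem}\label{thm:straight}
For all constants $\eps<1/3$ and $\delta\in(0,1]$, the problem $\eps$-\straight with $2n$ masses is \ppa-hard, even if $n+n^{1-\delta}$ lines are allowed. This holds when every mass is uniform on $O(1/(\frac13-\eps))$ congruent axis-aligned squares, all squares being pairwise disjoint. It also holds when every mass is a set of that many points.
\end{theorem}

\subsection{Hardness of approximate \squarep}

We use the instance of Section~\ref{sec:straight} without any change.

\begin{lemma}\label{lem:path}
Given a square-cut-path with $k$ turns, we can compute in polynomial time a labelling with at most $k+1$ cuts such that $s(B_t)=\nu_t$ for all $t$.
\end{lemma}

\begin{proof}
Enlarge the boxes slightly so that none of their corners lies on the supporting line of a segment. Keep them in the interior of the unit square, with disjoint projections. Let $\Gamma$ be the polygonal curve that follows the rising diagonal of each box, and joins the upper right corner of $S_t$ to the lower left corner of $S_{t+1}$. It is strictly increasing in both coordinates. So an axis-parallel line meets $\Gamma$ at most once, and if the line meets a box, then it meets $\Gamma$ inside that box.

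Give the points just left and just right of $B_t$ the labels of the lower left and upper right corners of $S_t$, respectively. We complete the labelling and charge each cut to a segment of the path.
\begin{itemize}
\item If the two ends of the gap between $B_t$ and $B_{t+1}$ have different labels, then a segment meets the corresponding piece of $\Gamma$. Put one cut in the gap and charge it to that segment.
\item If no segment meets $S_t$, then the box lies in one region and $B_t$ needs no cut.
\item If exactly one segment meets $S_t$, then it cannot end there, since the path would turn. So it separates the two corners, and their labels differ. By Claim~\ref{clm:adjust}, one cut gives $s(B_t)=\nu_t$. Charge it to that segment.
\item If at least two segments meet $S_t$, then at most two cuts give $s(B_t)=\nu_t$. Charge them to different segments that meet $S_t$.
\end{itemize}
A segment is charged only where its supporting line meets $\Gamma$. Hence each of the at most $k+1$ segments is charged at most once.
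\end{proof}

Applying Theorem~\ref{thm:blocks} with $m=n$ gives our second main theorem.

\begin{theorem}\label{thm:square}
For all constants $\eps<1/3$ and $\delta\in(0,1]$, the problem $\eps$-\squarep with $n$ masses is \ppa-hard, even if $n-1+n^{1-\delta}$ turns are allowed. This holds for both kinds of masses in Theorem~\ref{thm:straight}.
\end{theorem}

\subsection{Hardness with linearly many additional cuts}

A \pure instance \cite{DFHM24} has a set of nodes, each of which is the output of exactly one gate. An assignment gives each node a value in $\{0,1,\bot\}$. There are two kinds of gates, each on three distinct nodes.
\begin{itemize}
\item A \textsf{NAND} gate has inputs $u,v$ and output $w$. If both inputs are $1$, then $w$ must be $0$. If some input is $0$, then $w$ must be $1$.
\item A \textsf{PURIFY} gate has input $u$ and outputs $v,w$. At least one output must be in $\{0,1\}$. If $u$ is in $\{0,1\}$, then both outputs must equal $u$.
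\end{itemize}
By \cite[Theorem~2.2]{DFHM26}, the \emph{PCP-for-\ppad conjecture} is equivalent to the following statement. For some constant $\gamma>0$, it is \ppad-hard to find an assignment that satisfies all but a $\gamma$ fraction of the gates, even when every node is the input to exactly one gate.

\runin{The reduction.}
Additional cuts can flip the labels of long parts of the line. We therefore encode a value by the product of two labels that come from the same place. Each \pure gate becomes a tight module with two ports: an interval $Z$ that has no agents of its own, and an output port.

For each node $u$, the module that reads $u$ has two input blocks $\alpha_u$ and $\beta_u$. They are placed in the module that outputs $u$, with $\alpha_u$ in $Z$ and $\beta_u$ in the output port. If both blocks are pure, we give $u$ the value $1$ when $s(\alpha_u)s(\beta_u)=+1$, and $0$ otherwise. If either is not pure, we give $u$ the value $\bot$.

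The module of a \textsf{PURIFY} gate consists of $Z$ and the module of Lemma~\ref{lem:circuit} for the odd function $(z,a,b)\mapsto zab$. The latter reads $z$ from $Z$, and $a,b$ from $\alpha_u,\beta_u$. Its port is the output port.

The module of a \textsf{NAND} gate consists of $Z$ and the following parts.
\begin{itemize}
\item Four copy gates, which read $\alpha_u,\beta_u,\alpha_v,\beta_v$.
\item $N$ modules from Lemma~\ref{lem:circuit} for the odd function $(z,a,b,a',b')\mapsto z\cdot\textsf{NAND}(ab,a'b')$, where $+1$ stands for true. Each reads $z$ from $Z$, and its other inputs from the ports of the four copy gates.
\item A final copy gate, with one input block of weight $-1/(3N)$ in the port of each of these $N$ modules. Its port is the output port.
\end{itemize}

\begin{lemma}\label{lem:pure}
In an $\eps$-solution, every \pure gate whose module has surplus zero is satisfied.
\end{lemma}

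\begin{proof}
The interval $Z$ is pure, with some label $z$, so the $\alpha$-blocks of the outputs have label $z$.

For a \textsf{PURIFY} gate, the output port contains at most one cut, so one of $\beta_v,\beta_w$ is pure. If $u$ has a value in $\{0,1\}$, then both have label $z\,s(\alpha_u)s(\beta_u)$, and both outputs equal $u$.

For a \textsf{NAND} gate, suppose that the values of $u$ and $v$ force an output, and let $c\in\{\pm1\}$ represent that output. Each of the four copy gates contains one cut, so at least $N-4$ of the circuit modules have pure inputs. By Lemma~\ref{lem:copy}, these modules read the correct labels for each of $u,v$ that has a value in $\{0,1\}$. Hence their ports all have label $zc$. The input value $x$ of the final copy gate satisfies $zc\,x\ge1-8/N>3\eps$, by \eqref{eq:N}. So $\beta_w$ is pure with label $zc$, and $w$ has the required value.
\end{proof}

Let the \pure instance have $g$ gates. Each module has a bounded number of agents and blocks. So Lemma~\ref{lem:signs} gives a positive instance with an even number $m\le\kappa g$ of agents, where $\kappa$ depends only on $\eps$. Set $\delta=\gamma/\kappa$. An $\eps$-solution with at most $m+\delta m$ cuts gives a solution of the signed instance whose surpluses sum to at most $\delta m\le\gamma g$. All modules are tight, so at most $\gamma g$ of them have nonzero surplus. Lemmas~\ref{lem:pure}, \ref{lem:lines} and~\ref{lem:path} now give the following.

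\begin{theorem}\label{thm:linear}
Assume the PCP-for-\ppad conjecture. For every constant $\eps<1/3$ there is a constant $\delta>0$ such that the following problems are \ppad-hard:
\begin{enumerate}
\item[(a)] $\eps$-\straight with $2n$ masses and $n+\delta n$ lines;
\item[(b)] $\eps$-\squarep with $n$ masses and $n-1+\delta n$ turns;
\item[(c)] $\eps$-\ch with $n$ agents and $n+\delta n$ cuts.
\end{enumerate}
Parts (a) and (b) hold for both kinds of masses in Theorem~\ref{thm:straight}.
\end{theorem}

\subsection{The limit of tight gates}\label{sec:limit}

Our last result shows that no better gate of the same kind exists. From $\eps=1/3$ onwards, every tight module has a solution that ignores its inputs.

\begin{proposition}\label{prop:limit}
Let $\eps\ge1/3$, and consider a tight module with $k$ agents. There is a labelling of its interval, with at most $k$ cuts, that satisfies all $k$ agents whatever the values of the input blocks are.
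\end{proposition}

\begin{proof}
Let $c_i$ be the total absolute weight of the input blocks of agent $i$. Call the contribution of its other blocks its \emph{internal discrepancy}.

Suppose that some $c_i$, say $c_1$, exceeds $\eps$. By the Hobby--Rice theorem, $k-1$ cuts make the internal discrepancies of agents $2,\dots,k$ zero. Give their input blocks the value $0$, using cuts outside the module. The internal discrepancy of agent $1$ has absolute value at most $1-c_1$, and its input blocks can contribute any number in $[-c_1,c_1]$. So its absolute discrepancy can be made at most $\max\{0,1-2c_1\}\le\eps$. This contradicts tightness.

Hence $c_i\le\eps$ for all $i$. Now use $k$ cuts to make all internal discrepancies zero.
\end{proof}

\section{Conclusions}

We have shown that both pizza sharing problems are \ppa-hard for every constant $\eps<1/3$, with a constant number of squares or points per mass, and that the same threshold holds for consensus halving and necklace splitting. The range $\eps\in[1/3,1)$ remains open. Proposition~\ref{prop:limit} restricts only the method: a reduction to block instances that goes further would have to cope with gates that release cuts.

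Two further questions arise. The number of pieces in our instances grows as $\eps$ approaches $1/3$, whereas the consensus halving instances of \cite{DFHM25} need only three blocks per agent for $\eps<1/5$. Can the threshold $1/3$ be reached with a number of pieces that does not depend on $\eps$? Finally, Theorem~\ref{thm:linear} gives only \ppad-hardness. Are the problems \ppa-hard with $\delta n$ additional lines or turns?

\end{document}
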